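\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\oprod}{\prod^{\curvearrowright}}
\DeclareMathOperator{\Res}{res}
\DeclareMathOperator*{\Sym}{Sym}
\allowdisplaybreaks

\title[Commutativity of integrals of motion]{A Short Proof of Commutativity of
Integrals of Motion for the Quantum Toroidal Comodule Algebra of Type $A_{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum toroidal algebras; integrals of motion; theta function identities}
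\subjclass[2020]{81R10; 81R12; 17B80; 33E05}

\begin{document}

\begin{abstract}
Feigin, Jimbo and Mukhin proved that the integrals of motion of the comodule
algebra $\cK_n$ commute. We give a shorter, self-contained proof which treats all
$n\ge1$ at once. One symmetric shift of contours reduces the theorem to theta
function identities, and these are settled by averaging over a torus.
\end{abstract}

\maketitle

\section{Introduction}

Commuting families of multiple integrals with elliptic kernels occur throughout the
theory of deformed $W$ algebras and quantum toroidal algebras, see
\cite{FJM1,FJMV,FKSW,JK1,JK2,KS}. Feigin, Jimbo and Mukhin \cite{FJM} attached such a
family $\bG_M(\vartheta)$ to a comodule algebra $\cK_n$ over the quantum toroidal
$\mathfrak{gl}_n$ algebra, extending the case $n=1$ of \cite{FJMV}. Their main theorem
\cite[Theorem~4.2 and Section~5]{FJM} states that
$[\bG_M(\vartheta_1),\bG_N(\vartheta_2)]=0$ on admissible modules.
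In this paper we prove it again, starting from the defining relations; see
Theorem~\ref{thm:main}.

The proof in \cite{FJM} has three parts, and we simplify each of them.
\begin{itemize}
\item \emph{Wheel conditions.} Those involving the central element follow from the
quadratic relations. The remaining one is a single coefficient of the Serre relation;
see Proposition~\ref{prop:wheel}. This replaces a comparison of delta functions in
eight cases.
\item \emph{Contours.} We move the contours of both operators towards the unit circle
at the same speed. The residues then lie on tori which do not depend on the order of the
operators; see \eqref{shift}. No renaming of variables, second shift of contours, or
matching of residues is needed.
\item \emph{Theta function identities.} In \cite{FJM} these require a chain of iterated
residues, an induction on $n$ through specializations, and a separate proof of
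Ruijsenaars' identity \cite{Ru} for $n=1$. We use one induction and no specializations.
Once the poles are gone, we average against a weight of Macdonald type \cite{M}, and the
terms cancel in pairs; see Theorem~\ref{thm:theta}.
\end{itemize}
The last two steps rest on the same elementary factorization \eqref{factor}.

Several ingredients are not new. Splitting the integrand as $S\cdot T$ and cancelling
unwanted poles by wheel conditions is the strategy of \cite{FJM}. The link between Serre
relations and zeros of correlation functions is due to Enriquez \cite{E}; see also
\cite{NSS}. Centering strings of residues is a familiar device from \cite{HO}.
The factorization of residues in Step~1 of the Appendix goes back to \cite{Ru,KS}, and
Step~2 is a variant of the way \cite[Lemma~A.3]{FJM} is used there.
No result of these papers is assumed below.

For the quantum toroidal algebra itself, commutativity follows from the Yang--Baxter
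equation \cite{FJM1}, but we know of no such argument for $\cK_n$. The most recent proof
of a theta identity of this kind, in type $D$ \cite{JK2}, adapts the method of
\cite{KS,FJM}. According to \cite[Section~5]{JK1}, that method does not supply enough
zeros and poles in type $E$. Averaging does not depend on the shape of the Dynkin diagram;
see Remark~\ref{rem:ADE}.

Section~\ref{sec:prel} collects the functions we use. In Section~\ref{sec:Kn} we recall
$\cK_n$ and derive the wheel conditions. Section~\ref{sec:IM} contains the definition of
the integrals of motion and the proof of their commutativity. The theta function
identities are proved in Appendix~\ref{sec:theta}.

\begin{Notation}
Let $n\ge1$ and $q,d,p\in\C^\times$. We put
\[
q_1=q^{-1}d,\qquad q_2=q^2,\qquad q_3=q^{-1}d^{-1},\qquad
s=q_1^{-1},\qquad t=q_3^{-1},\qquad C^2=pq_2,
\]
so that $st=q_2$. We assume that $s\ne t$ and
\begin{equation}\label{para}
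|s|<1,\qquad |t|<1,\qquad 0<|p|<|st|.
\end{equation}
These inequalities are equivalent to those of \cite[Section~4]{FJM}, and $s\neq t$ is part
of the genericity assumed there. We write $\delta(z)=\sum_{k\in\Z}z^k$ and
$\Theta(x)=\prod_{k\ge0}(1-p^kx)(1-p^{k+1}/x)$. Kronecker symbols are taken modulo $n$.
Integrals over tori refer to the invariant measure of total mass one.
\end{Notation}

\section{Preliminaries}\label{sec:prel}

\subsection{Structure functions}
Elements of $\Z/n\Z$ are called colors. From each color $i$ draw an arrow $i\to i+1$ of
weight $s$ and an arrow $i\to i-1$ of weight $t$. We write $\sigma\colon i\to j$ for an
arrow of weight $\sigma$; the opposite arrow has weight $q_2/\sigma$. The Cartan matrix
$A_{i,j}=2\delta_{i,j}-\delta_{i+1,j}-\delta_{i-1,j}$ is positive semidefinite, and its
kernel is spanned by $\mathbf 1=(1,\dots,1)$. Set
\begin{gather}
\omega_{i,j}(x)=\frac{\bigl((1-x)(1-q_2x)\bigr)^{\delta_{i,j}}}
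{\prod_{\sigma\colon i\to j}(1-\sigma x)},\qquad
\Delta_{i,j}(x)=\prod_{k\ge0}\omega_{i,j}(p^kx),\qquad
\rho_{i,j}(x)=\frac{\Delta_{i,j}(x)}{\Delta_{i,j}(px/q_2)},\notag\\
\zeta_{i,j}(x)=\frac1{\Delta_{i,j}(x)\,\Delta_{j,i}\bigl(p/(q_2x)\bigr)}
=\frac{\prod_{\sigma\colon i\to j}\Theta(\sigma x)}
{\bigl(\Theta(x)\Theta(q_2x)\bigr)^{\delta_{i,j}}}.\label{zeta}
\end{gather}
By \eqref{para}, \emph{$\rho_{i,j}$ is holomorphic on $|x|\le1$, and $\rho_{i,j}(0)=1$}.

\subsection{Colored sets}
A colored set is a finite set whose elements $a$ carry a color $i_a$ and a variable $z_a$.
We write $a\sim b$ if $a\neq b$ and $i_a=i_b$. The set is \emph{balanced of size $M$} if it
has $M$ elements of each color. We abbreviate $A_{ab}=A_{i_a,i_b}$ and
$\Delta_{ab}=\Delta_{i_a,i_b}(z_a/z_b)$, and likewise for $\rho$ and $\zeta$.
For disjoint colored sets $I$, $J$, put
\[
\Delta(I)=\prod_{\substack{a,b\in I\\ a\ne b}}\Delta_{ab},\qquad
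D(I)=\prod_{\substack{a,b\in I\\ a\sim b}}(z_b-q_2z_a)(z_b-C^2z_a),\qquad
\zeta(I,J)=\prod_{a\in I,\ b\in J}\zeta_{ab}.
\]
Let $Z_I=(Z_{I,1},\dots,Z_{I,n})$, where $Z_{I,i}$ is the product of the variables of color
$i$ in $I$. Since $\Delta_{ab}\Delta_{ba}\zeta_{ab}=\rho_{ba}$, we have
\begin{equation}\label{factor}
\Delta(I\sqcup J)\,\zeta(I,J)=\Delta(I)\,\Delta(J)\prod_{a\in I,\ b\in J}\rho_{ba}.
\end{equation}
Because $C^2=pq_2$, all factors of $D(I)$ occur in the numerator of $\Delta(I)$. Hence
$\Delta(I)/D(I)$ has poles only at
\begin{equation}\label{poles}
z_b=p^k\sigma z_a,\qquad k\ge0,\quad \sigma\colon i_a\to i_b.
\end{equation}

\section{Comodule algebra $\cK_n$}\label{sec:Kn}

\subsection{Algebra $\cK_n$}
The generators of $\cK_n$ are a central element and the coefficients of series
$E_i(z)=\sum_{k\in\Z}E_{i,k}z^{-k}$ and $K_i^\pm(z)$, $i\in\Z/n\Z$. Here $K^\pm_i(z)$ is a
power series in $z^{\mp1}$ with invertible constant term $K^\pm_{i,0}$. In each series the
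coefficient of $z^{-k}$ has degree $k$. Put
\begin{gather*}
g_{i,j}(z,w)=(z-q_2w)^{\delta_{i,j}}(qz-dw)^{\delta_{i+1,j}}(w-qdz)^{\delta_{i-1,j}},\\
G_{i,j}(x)=(-1)^{\delta_{i,j}}\frac{g_{j,i}(x,1)}{g_{i,j}(1,x)}
=q^{A_{i,j}}\frac{\omega_{j,i}(x/q_2)}{\omega_{j,i}(x)}\in\C[[x]].
\end{gather*}
Note that $g_{i,j}(z,\sigma z)=0$ for $\sigma\colon i\to j$. We have renormalized the
$g_{i,j}$ of \cite{FJM} so that one formula covers all $n$, $i$, $j$.
We need the following defining relations \cite[Sections~3.1 and~5]{FJM}:
\begin{gather}
K^-_i(z)K^-_j(w)=K^-_j(w)K^-_i(z),\notag\\
K_i^+(z)E_j(w)=E_j(w)K_i^+(z)G_{i,j}(w/z),\qquad
E_i(z)K_j^-(w)=K_j^-(w)E_i(z)G_{i,j}(w/z),\label{KE}\\
\begin{split}
&g_{i,j}(z,w)E_i(z)E_j(w)-(-1)^{\delta_{i,j}}g_{j,i}(w,z)E_j(w)E_i(z)\\
&\qquad=\frac{\delta_{i,j}}{q-q^{-1}}
\Bigl(g_{i,i}(z,w)\,\delta(C^2z/w)K_i^-(z)K_i^+(w)+(z\leftrightarrow w)\Bigr).
\end{split}\label{EE}
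\end{gather}
We also need the Serre relations. With $[x,y]_c=xy-cyx$, their left-hand sides are
\begin{align*}
n\ge3:\quad&\Sym_{z_1,z_2}\,[E_i(z_1),[E_i(z_2),E_{i\pm1}(w)]_q]_{q^{-1}},\\
n=2:\quad&\Sym_{z_1,z_2}\bigl(q_1(z_1-q_3w)(z_2-q_3w)E_i(z_1)E_i(z_2)E_{i+1}(w)\\
&\qquad-(1+q_2^{-1})(z_1-q_3w)(q_1z_2-w)E_i(z_1)E_{i+1}(w)E_i(z_2)\\
&\qquad+q_3(q_1z_1-w)(q_1z_2-w)E_{i+1}(w)E_i(z_1)E_i(z_2)\bigr),\\
n=1:\quad&\Sym_{z_1,z_2,z_3}\,z_2z_3^{-1}[E(z_1),[E(z_2),E(z_3)]].
\end{align*}
For $n=2$ there is a second relation, with $q_1$ and $q_3$ exchanged. All we use about the
right-hand sides is that each of their terms contains a factor $\delta(C^2z_k/z_l)$.

Fix an admissible module $V=\bigoplus_{k\le k_0}V_k$, that is, a graded module with degrees
bounded above, on which the central element acts by the scalar $C$. (The condition
$\dim V_k<\infty$ of \cite{FJM} plays no role here.) Brackets $\langle\,\cdot\,\rangle$
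denote a matrix coefficient between a homogeneous vector and a homogeneous covector.

\subsection{Wheel conditions}
Let $U$ be a totally ordered colored set, and put
\[
g_{ab}=g_{i_a,i_b}(z_a,z_b),\qquad
\hat g_{ab}=g_{ab}\,\bigl((z_a-C^2z_b)(z_b-C^2z_a)\bigr)^{\delta_{i_a,i_b}}.
\]
Consider $\prod_{a<b}\hat g_{ab}\cdot\oprod_aE_{i_a}(z_a)$, with the currents written in
increasing order. By \eqref{EE}, exchanging two neighbors in the order multiplies this series
by $-1$ if they have the same color, and by $1$ otherwise. So each variable can be brought to
the left or right end, where the grading bounds its exponent from above or below. The matrix
coefficients are therefore Laurent polynomials, skew-symmetric in the variables of each color.
Thus
\begin{equation}\label{EU}
\oprod_{a\in U}E_{i_a}(z_a)=E_U\prod_{a<b}\frac{(z_a-z_b)^{\delta_{i_a,i_b}}}{\hat g_{ab}}
\qquad(\text{expanded in }z_b/z_a),
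\end{equation}
where $E_U$ does not depend on the order, and $\langle E_U\rangle$ is a Laurent polynomial
symmetric in the variables of each color.

\begin{prop}\label{prop:wheel}
Let $a,b,e\in U$ be distinct, $a\sim b$, and $c\in\{q_2,C^2\}$. Then $E_U=0$ whenever
$z_b=cz_a$ and one of the following holds:
\begin{equation}\label{wheel}
z_e=\sigma z_a\ \text{ for some }\sigma\colon i_a\to i_e,\qquad\text{or}\qquad
z_b=\sigma z_e\ \text{ for some }\sigma\colon i_e\to i_b.
\end{equation}
\end{prop}

\begin{proof}
Placing $a$, $b$, $e$ first in the order, we may assume that $U=\{a,b,e\}$.

Let $c=C^2$. By \eqref{EU}, the left-hand side of \eqref{EE} for $i=j=i_a$ is
$(z_a-z_b)E_{\{a,b\}}$ times the difference of the two expansions of
$\bigl((z_a-C^2z_b)(z_b-C^2z_a)\bigr)^{-1}$. Comparing the coefficients of
$\delta(C^2z_a/z_b)$, we see that on $z_b=C^2z_a$ the current $E_{\{a,b\}}$ is a monomial
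times $K^-_i(z_a)K^+_i(z_b)$. Multiply on the right by $\hat g_{ae}\hat g_{be}E_{i_e}(z_e)$
and use \eqref{KE}. The result is a Laurent polynomial times
\[
g_{ae}\,g_{eb}\cdot K_i^-(z_a)E_{i_e}(z_e)K_i^+(z_b).
\]
The operator here has Laurent polynomial matrix coefficients, and $g_{ae}g_{eb}$ vanishes on
\eqref{wheel}. The differences $z_a-z_e$ and $z_b-z_e$ do not vanish there, so $E_U$ does.

Let $c=q_2$. Both alternatives in \eqref{wheel} now describe the lines $x_1=x_2=x_3=1$, where
\[
x_1=\frac{z_e}{\sigma z_a},\qquad x_2=\frac{\sigma z_b}{q_2z_e},\qquad
x_3=\frac{q_2z_a}{z_b}=\frac1{x_1x_2},\qquad \sigma\colon i_a\to i_e.
\]
By \eqref{para} and $s\ne t$, exactly three linear factors of the six polynomials $\hat g$
vanish on such a line. Up to monomials, they are $1-x_1$ in $\hat g_{ae}$, $1-x_2$ in
$\hat g_{eb}$, and $1-x_3$ in $\hat g_{ba}$. Multiply a matrix coefficient of the Serre
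relation by all the other linear factors. (If $n=2$, use the first relation for $\sigma=s$
and the second for $\sigma=t$.) The right-hand side disappears. By \eqref{EU}, each of the six
orders of $U$ contributes a Laurent polynomial times at most two of the series
$\sum_{k\ge0}x_r^k$. By homogeneity we may set $z_a=1$ and regard all terms as series in
$x_1$, $x_2$.

For every order except $a<e<b$, the exponent of $x_1$ or of $x_2$ is bounded above. The order
$a<e<b$ contributes $Q(x_1,x_2)\sum_{k,l\ge0}x_1^kx_2^l$ with a Laurent polynomial $Q$.
Taking the coefficient of $(x_1x_2)^k$ for large $k$ gives $Q(1,1)=0$. Up to a non-zero factor,
$Q(1,1)$ is the value of $\langle E_U\rangle$ on the line, times the coefficient of this order
in the Serre relation. For $n\ge3$, $n=2$, $n=1$, that coefficient is a non-zero multiple of
$1+q_2$, $(1+q_2)(s-t)^2$, $(1+q_2)(s-t)$, respectively. None of these is zero.
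\end{proof}

\section{Integrals of motion}\label{sec:IM}

Write $p=\mathrm e^{-2\pi\mathrm i/\tau}$, $q=p^{\gamma/2}$, $d=p^\beta$, $z_a=p^{u_a}$, and
$\theta(u)=p^{u^2/2-u/2}\,\Theta(p^u)\prod_{k\ge1}(1-p^k)$.

\subsection{Dressed currents}
Given $\mu_1,\dots,\mu_n\in\C$ with sum zero, the dressed currents of \cite{FJM} are
\[
\bE_i(z)=\bK_i^-(z)^{-1}E_i(z)\,z^{\mu_i-\gamma H_{i,0}-\gamma A_{i,i}/2},\qquad
\bK_i^-(z)=\prod_{k\ge0}(K_{i,0}^-)^{-1}K_i^-(p^kz).
\]
Here the $H_{i,0}$ are the weight operators given by $q^{2H_{i,0}}=(K^-_{i,0})^{-1}K^+_{i,0}$.
They act diagonally, commute with $\bK_j^-(z)$, and satisfy $[H_{i,0},E_j(z)]=A_{i,j}E_j(z)$.
For $n=1$ the power of $z$ is absent.

The integrals of motion will preserve the joint eigenspaces of the $H_{i,0}$. From now on,
matrix coefficients are taken on vectors of one such eigenspace, with eigenvalues $\lambda_i$.
We fix $\nu_1,\dots,\nu_n\in\C$ with sum zero such that
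\begin{equation}\label{nu}
\mu_i-\gamma\lambda_i-\nu_i\in\Z.
\end{equation}
This is the condition for the integrands below to be single-valued; see Remark~\ref{rem:nu}.
For an ordered colored set $U$, put $\ell_a=A_{aa}/2+\sum_{b>a}A_{ab}$ and
\[
P_U=\prod_{a\in U}z_a^{\mu_{i_a}-\gamma\lambda_{i_a}-\nu_{i_a}-A_{aa}/2}\cdot
\Bigl\langle\prod_{a\in U}\bK^-_{i_a}(z_a)^{-1}\,E_U\Bigr\rangle.
\]
By the grading, only finitely many terms of the series $\bK_i^-(z)^{-1}$ contribute.
So $P_U$ is a Laurent polynomial. It is independent of the order, symmetric in the variables
of each color, and has the zeros of Proposition~\ref{prop:wheel}.

\begin{lem}\label{lem:dressed}
With $\eta_{i,j}=(-q_2)^{\delta_{i,j}}q^{-\delta_{i+1,j}}(-t)^{-\delta_{i-1,j}}$, we have
\[
\Bigl\langle\oprod_{a\in U}\bE_{i_a}(z_a)\Bigr\rangle
=\frac{P_U}{D(U)}\,\prod_{a<b}\eta_{i_a,i_b}\rho_{ba}\,
\prod_{a}z_a^{\nu_{i_a}+(1-\gamma)\ell_a}.
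\]
\end{lem}

\begin{proof}
Moving the weight operators to the right produces
$\prod_az_a^{\mu_{i_a}-\gamma\lambda_{i_a}-\gamma\ell_a}$. By \eqref{KE}, moving
$\bK_{i_b}^-(z_b)^{-1}$ to the left of $E_{i_a}(z_a)$ produces
$\rho_{ba}/\omega_{i_b,i_a}\bigl(z_b/(q_2z_a)\bigr)$. Now apply \eqref{EU} and
\[
\frac{(z_a-z_b)^{\delta_{i_a,i_b}}}{\omega_{i_b,i_a}\bigl(z_b/(q_2z_a)\bigr)\,\hat g_{ab}}
=\eta_{i_a,i_b}\frac{z_a^{A_{ab}}}{D(\{a,b\})}.\qedhere
\]
\end{proof}

\subsection{Integrals of motion}
Let $X_n(\nu)$ be the space of entire functions $\vartheta(v_1,\dots,v_n)$ which have period
$1$ in each variable and satisfy
\[
\vartheta(\dots,v_i+\tau,\dots)
=\mathrm e^{-2\pi\mathrm i((Av)_i-\nu_i+A_{i,i}\tau/2)}\,\vartheta(v).
\]
In particular $X_1=\C$. Let $U$ be balanced of size $M$, ordered so that the colors read
$n,\dots,n,\dots,1,\dots,1$. Let $\bar u_i$ be the sum of the $u_a$ of color $i$, and let
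$u_{ab}=u_a-u_b$. Up to a constant factor, the integrals of motion of \cite{FJM} are
\begin{gather*}
\bG_M(\vartheta)=\int_{|z_a|=1}\ \oprod_{a\in U}\bE_{i_a}(z_a)\cdot h_M(u;\vartheta),\\
h_M(u;\vartheta)=\vartheta(\bar u)\prod_{a<b}
\frac{\bigl(\theta(u_{ab})\,\theta(u_{ab}+\gamma)\bigr)^{\delta_{i_a,i_b}}}
{\theta(u_{ab}+\gamma/2-\beta)^{\delta_{i_a+1,i_b}}\,
\theta(u_{ab}+\gamma/2+\beta)^{\delta_{i_a-1,i_b}}}.
\end{gather*}
The product of currents is understood by meromorphic continuation of its matrix coefficients.

To $\vartheta\in X_n(\nu)$ we attach $f(Z)=p^{-(v,Av)/2+(\nu,v)}\vartheta(v)$, where
$Z_i=p^{v_i}$. The conditions on $\vartheta$ say that $f$ is a single-valued holomorphic
function on $(\C^\times)^n$ and that, with $\kappa_i=p^{\nu_i}$,
\begin{equation}\label{fper}
f(\dots,pZ_i,\dots)=\kappa_i\,p^{-A_{i,i}/2}\prod_jZ_j^{-A_{i,j}}\cdot f(Z),
\qquad \prod_i\kappa_i=1.
\end{equation}

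\begin{lem}\label{lem:kernel}
There is a constant $c_M$, independent of $\vartheta$, such that
\[
h_M(u;\vartheta)=c_M\,f(Z_U)\prod_{a<b}\zeta_{ab}^{-1}\,
\prod_az_a^{-\nu_{i_a}-(1-\gamma)\ell_a}.
\]
\end{lem}

\begin{proof}
Up to a constant, the factor of $h_M$ indexed by $a<b$ is $\zeta_{ab}^{-1}$ times $p$ to the power
\[
\tfrac12A_{ab}u_{ab}^2+\tfrac12(\gamma-1)A_{ab}u_{ab}
+\beta(\delta_{i_a+1,i_b}-\delta_{i_a-1,i_b})u_{ab}.
\]
Since $U$ is balanced, the sums of these three terms over $a<b$ are
$-\frac12(\bar u,A\bar u)$, $(\gamma-1)\sum_a\ell_au_a$ and $0$, respectively.
\end{proof}

By the two lemmas, the integrand of $\langle\bG_M(\vartheta)\rangle$ is a constant times
$f(Z_U)P_U\Delta(U)/D(U)$. By \eqref{poles} it is regular when all $|z_a|$ are equal, so any
common radius gives the same integral.

\begin{rem}\label{rem:nu}
Without \eqref{nu} the same computation applies, but $P_U$ contains fractional powers and the
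integral is not defined. In \cite{FJM} one takes $\nu=\mu$ and the integrand is single-valued,
so that setting is included in ours.
\end{rem}

\subsection{Commutativity}

\begin{thm}[Feigin, Jimbo and Mukhin]\label{thm:main}
Let $n,M,N\ge1$ and $\vartheta_1,\vartheta_2\in X_n(\nu)$. Then
\[
[\bG_M(\vartheta_1),\bG_N(\vartheta_2)]=0.
\]
\end{thm}

We first write the commutator as an integral. Let $U$ be balanced of size $M+N$, and let
$f_1$, $f_2$ correspond to $\vartheta_1$, $\vartheta_2$. Put $\chi(I)=1$ if $I$ is balanced of
size $M$, and $\chi(I)=0$ otherwise. For a partition $U=I\sqcup J$, set
\begin{gather}
f_{I,J}=\chi(I)f_1(Z_I)f_2(Z_J)-\chi(J)f_1(Z_J)f_2(Z_I),\label{fIJ}\\
S=P_U\,\Delta(U)/D(U),\qquad T_{I,J}=f_{I,J}\,\zeta(I,J).\notag
\end{gather}
A product of two integrals of motion is computed by putting the variables $I$ of the left
factor on $|z|=R$ and the variables $J$ of the right factor on $|z|=R^{-1}$, with $R\gg1$ for
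convergence. Apply Lemma~\ref{lem:dressed} to $U$, with $I$ preceding $J$, and
Lemma~\ref{lem:kernel} to $I$ and to $J$. As $I$ and $J$ are balanced, the numbers $\ell_a$ for
$U$ agree with those for $I$ and $J$, so the powers of $z_a$ cancel. The constant
$\prod_{a\in I,b\in J}\eta_{i_a,i_b}=\prod_{i,j}\eta_{i,j}^{MN}$ is the same for both orders of
the operators. Since $S$ is symmetric, we may average over the $\binom{M+N}M^n$ choices of $I$.
This gives
\begin{equation}\label{comm}
\bigl\langle[\bG_M(\vartheta_1),\bG_N(\vartheta_2)]\bigr\rangle
=\mathrm{const}\sum_{I\sqcup J=U}\ \int_{|z_I|=R,\ |z_J|=R^{-1}}S\,T_{I,J},\qquad R\gg1.
\end{equation}

A \emph{pairing} $\pi$ is a set of triples $(a,b,c)$, where the ordered pairs $a\sim b$ are
disjoint subsets of $U$ and the \emph{labels} $c$ lie in $q_2p^\Z$. The other elements of $U$,
and their variables, are called \emph{free}. We say that $\pi$ is \emph{adapted} to $(I,J)$ if
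$a\in I$ and $b\in J$ for all its triples. Define
\begin{equation}\label{Phi}
\Res_\pi F=\Bigl(F\prod_{(a,b,c)\in\pi}\Bigl(1-\frac{z_b}{cz_a}\Bigr)\Bigr)
\Big|_{z_b=cz_a,\ (a,b,c)\in\pi},\qquad
\Phi_\pi=\sum_{(I,J)}\Res_\pi T_{I,J},
\end{equation}
where the sum runs over the partitions to which $\pi$ is adapted. We show in
Theorem~\ref{thm:theta} that all $\Phi_\pi$ vanish.

In the rest of this section the labels are $q_2$ or $C^2$. Put $r_c=|c|^{-1/2}$, and let $r_\pi$
be the least $r_c$ among the labels of $\pi$, with $r_\varnothing=\infty$. Fix $(I,J)$ and let
$F=ST_{I,J}$. By \eqref{factor},
\begin{equation}\label{F}
F=P_U\,f_{I,J}\,\frac{\Delta(I)}{D(I)}\,\frac{\Delta(J)}{D(J)}
\prod_{a\in I,\ b\in J}\frac{\rho_{ba}}{D(\{a,b\})}.
\end{equation}
For an adapted pairing $\pi$, let $\Omega_\pi$ be the set given by
\begin{gather*}
z_b=cz_a,\quad |z_a|=r_c\quad\text{for }(a,b,c)\in\pi,\\
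1\le|z_e|\le r_\pi\quad\text{for free }e\in I,\qquad
r_\pi^{-1}\le|z_e|\le1\quad\text{for free }e\in J.
\end{gather*}

\begin{lem}\label{lem:nopoles}
Near $\Omega_\pi$, the only poles of $\Res_\pi F$ are poles of $F$ between two free variables.
\end{lem}

\begin{proof}
We use induction on $|\pi|$, the case $\pi=\varnothing$ being clear. Write
$\pi=\pi'\sqcup\{(a,b,c)\}$ with $r_c=r_\pi$, so that $\Omega_\pi\subset\Omega_{\pi'}$.
By the induction hypothesis, it remains to exclude poles between $z_a$ or $z_b$ and a free
variable $z_e$. It is enough to do so at a generic point of each such divisor, where only the
factors of \eqref{F} joining $e$ to $a$ or $b$ can produce a pole.

Let $e\in I$ and $x=z_e/z_a$. On $\Omega_\pi$ we have $|p|<|c|^{1/2}\le|x|\le1$, and $\rho_{be}$
is regular. By \eqref{poles}, the only poles of $\Delta(I)/D(I)$ in this range are simple poles
at $x=\sigma$, $\sigma\colon i_a\to i_e$. There $P_U$ vanishes by Proposition~\ref{prop:wheel}.
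If $e\sim b$, then $D(\{e,b\})$ has simple zeros at $x=cc'$ and $x=c/c'$, $c'\in\{q_2,C^2\}$.
Since $|cc'|<|c|^{1/2}$ and $c/c'\in\{1,p^{\pm1}\}$, only $x=1$ is in the range, and there
$\Delta(I)$ vanishes.

For $e\in J$ the same argument applies with $x=z_b/z_e$, using $\Delta(J)/D(J)$, $D(\{a,e\})$
and the second alternative in \eqref{wheel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\le R\le r_\pi$, let $\Gamma_\pi(R)\subset\Omega_\pi$ be the torus on which the free
variables of $I$ have modulus $R$ and those of $J$ have modulus $R^{-1}$. By
Lemma~\ref{lem:nopoles} and \eqref{F}, $\Res_\pi F$ is holomorphic near $\Gamma_\pi(R)$, except
that for $R=r_c$ it may have simple poles $z_b=cz_a$ with free $a\in I$, $b\in J$, $a\sim b$.

Start from $\int_{\Gamma_\varnothing(R)}F$ with $R\gg1$, and decrease $R$ to $1$. Nothing changes
except when $R$ passes $r_{C^2}$ and then $r_{q_2}$. To pass $r_c$, keep the free variables of $J$
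on $|z|=r_c^{-1}$, and shrink the circles of the free $z_a$, $a\in I$, from $r_c+\varepsilon$ to
$r_c-\varepsilon$ one at a time. By the residue theorem, each $a$ either stays free or forms a
triple $(a,b,c)$ with a free $b\in J$. By Lemma~\ref{lem:nopoles}, a triple once formed gives no
further poles. Every adapted pairing arises exactly once, so
\begin{equation}\label{shift}
\int_{\Gamma_\varnothing(R)}S\,T_{I,J}
=\sum_{\pi\text{ adapted to }(I,J)}\ \int_{\Gamma_\pi(1)}\Res_\pi(S\,T_{I,J}).
\end{equation}
The function $S$ has no pole along $z_b=cz_a$. This follows from \eqref{poles}, because
$|p|<|q_2/\sigma|<1$. Hence $\Res_\pi(ST_{I,J})=S\Res_\pi T_{I,J}$. Moreover,
\emph{the torus $\Gamma_\pi(1)$ does not depend on $(I,J)$}. Summing \eqref{shift} over all
partitions and using \eqref{comm}, we obtain
\[
\bigl\langle[\bG_M(\vartheta_1),\bG_N(\vartheta_2)]\bigr\rangle
=\mathrm{const}\sum_\pi\int_{\Gamma_\pi(1)}S\,\Phi_\pi.
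\]
This is zero by Theorem~\ref{thm:theta}.
\end{proof}

\appendix

\section{Theta function identities}\label{sec:theta}

Let $f_1$, $f_2$ be holomorphic solutions of \eqref{fper} on $(\C^\times)^n$, and define
$\Phi_\pi$ by \eqref{fIJ} and \eqref{Phi}.

\begin{thm}\label{thm:theta}
We have $\Phi_\pi=0$ for every pairing $\pi$.
\end{thm}

The case $\pi=\varnothing$ is the multiplicative form of the identity stated in \cite{KS} and
proved in \cite[Theorem~A.1]{FJM}. We need two short lemmas.

\begin{lem}\label{lem:series}
Every holomorphic solution $f$ of \eqref{fper} is a finite linear combination of the solutions
\[
\sum_{m\in\Z^n/\Z\mathbf 1}\kappa^{-m}p^{(m,Am)/2+(l,m)}Z^{l+Am},
\qquad l\in\Z^n,\quad (l,\mathbf 1)=0.
\]
In particular, $f(yZ_1,\dots,yZ_n)=f(Z)$.
\end{lem}

\begin{proof}
For $f=\sum_l\varphi_lZ^l$, equation \eqref{fper} says that
$\varphi_{l+Am}=\kappa^{-m}p^{(m,Am)/2+(l,m)}\varphi_l$ for all $m\in\Z^n$.
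Taking $m=\mathbf 1$ shows that $\varphi_l=0$ unless $(l,\mathbf 1)=0$. The lattice of such $l$
contains $A\Z^n$ with finite index.
\end{proof}

\begin{lem}\label{lem:per}
If $a$ has color $i$, the substitution $z_a\mapsto pz_a$ multiplies every $T_{I,J}$ by the same
factor $\kappa_ip^{-A_{i,i}/2}\prod_jZ_{U,j}^{-A_{i,j}}$.
\end{lem}

\begin{proof}
From $\Theta(px)=-x^{-1}\Theta(x)$ we get
\begin{equation}\label{zetaper}
\zeta_{i,j}(px)=\epsilon_{i,j}\,x^{A_{i,j}}\zeta_{i,j}(x),\qquad
\epsilon_{i,j}=q_2^{\delta_{i,j}}\prod_{\sigma\colon i\to j}(-\sigma)^{-1},
\end{equation}
and $\prod_j\epsilon_{i,j}=\prod_j\epsilon_{j,i}=1$. We may assume that $I$ and $J$ are balanced,
since otherwise $T_{I,J}=0$. Then $\zeta(I,J)$ is multiplied by $\prod_jZ_{J,j}^{-A_{i,j}}$ if
$a\in I$, and by $\prod_jZ_{I,j}^{-A_{i,j}}$ if $a\in J$. Combine this with \eqref{fper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
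By bilinearity, we may take for $f_1$, $f_2$ two of the series in Lemma~\ref{lem:series}, with
$\kappa$ fixed. Then $\Phi_\pi$ depends analytically on $(p,s,t)$ in the connected domain
\eqref{para}. So we may assume that $s$, $t$ are small and $|q_2|^2<|p|<|q_2|$. This has two
consequences.
\begin{itemize}
\item[(a)] The sets $p^\Z$, $q_2p^\Z$, $q_2^{-1}p^\Z$ are disjoint.
\item[(b)] Let $U'\subset U$, and let $\T$ be a fiber of the map $z\mapsto Z_{U'}$ on the torus
$|z_e|=1$, $e\in U'$. Then $\int_\T\Delta(U')\ne0$. Indeed, as $p,s,t\to0$, the function
$\Delta(U')$ tends uniformly to $\prod_{a\sim b}|z_a-z_b|$, whose averages over the fibers have a
positive lower bound.
\end{itemize}

We argue by descending induction on $|\pi|$, assuming the theorem for all pairings with more
triples. By Lemma~\ref{lem:per}, changing the labels only multiplies $\Phi_\pi$ by a monomial.
We choose all labels equal to $q_2/p$. Since $\zeta_{i,j}(x)=\zeta_{j,i}(p/(q_2x))$ by
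\eqref{zeta}, we then have $\zeta_{eb}=\zeta_{ae}$ for every triple $(a,b,c)$ and every free $e$.
Let $L$ and $L'$ be the sets of first and second members of the triples, and let $U'$ be the set of
free elements. It follows that
\begin{equation}\label{Psi}
\Phi_\pi=\Res_\pi\zeta(L,L')\cdot\zeta(L,U')\cdot\Psi,\qquad
\Psi=\sum_{I'\sqcup J'=U'}f_{L\sqcup I',\,L'\sqcup J'}\ \zeta(I',J').
\end{equation}
We may suppose that the first factor is not zero. Fix generic values of the paired variables.
We show that $\Psi=0$ as a function of the free ones.

\medskip\noindent
\textbf{Step 1: $\Psi$ is holomorphic.}
By (a), its possible poles are simple, and lie at $z_{e'}=cz_e$ with free $e\sim e'$ and
$c\in p^\Z\cup q_2p^\Z$. It suffices to show that $\Phi_\pi$ has no pole there. For $c=1$ this
holds by symmetry in $z_e$, $z_{e'}$, and hence for $c\in p^\Z$ by Lemma~\ref{lem:per}.
For $c\in q_2p^\Z$, only the terms with $e\in I'$, $e'\in J'$ are singular, again by (a). The
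residue is therefore $\Phi_{\pi\sqcup\{(e,e',c)\}}$, which is zero by the induction hypothesis.

\medskip\noindent
\textbf{Step 2: degrees.}
Let $k_i$ be the number of triples of color $i$, and let $m=Ak$. We may assume that
$k_i\le\min(M,N)$ for all $i$, since otherwise all terms of $\Psi$ vanish. For free $e\sim e'$ of
color $i$, let $\psi(y)$ be obtained from $\Psi$ by substituting
$(z_e,z_{e'})\mapsto(yz_e,y^{-1}z_{e'})$. By Lemma~\ref{lem:per}, $\Phi_\pi$ is invariant under
this substitution when $y=p$. So \eqref{Psi} and \eqref{zetaper} give
\[
\psi(py)=(py^2z_e/z_{e'})^{-m_i}\,\psi(y).
\]
A non-zero holomorphic solution of this equation has $2m_i$ zeros in $\C^\times/p^\Z$. Thus
$\psi=0$ if $m_i<0$. If $m_i=0$, then $\psi$ is constant by Liouville's theorem.

Suppose that $m\ne0$. As $\sum_im_i=0$, some $m_i$ is negative. Then $k_i<\min(M,N)$, so two free
elements of color $i$ exist, and $\Psi=0$.

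\medskip\noindent
\textbf{Step 3: averaging.}
It remains to treat $m=0$. By Step~2, $\Psi$ is then constant on each fiber $\T$ as in (b). So it
suffices to prove that $\int_\T\Delta(U')\Psi=0$. By \eqref{factor},
\[
\Delta(U')\,\Psi=\sum_{I'\sqcup J'=U'}f_{L\sqcup I',\,L'\sqcup J'}\ \Delta(I')\Delta(J')
\prod_{a\in I',\ b\in J'}\rho_{ba}.
\]
Since $Ak=0$, all $k_i$ are equal, so $I'$ and $J'$ are balanced in every non-zero term.
For such a term, consider the rotation
\[
z_a\mapsto y^{-|J'|}z_a\quad(a\in I'),\qquad z_b\mapsto y^{|I'|}z_b\quad(b\in J'),\qquad |y|=1.
\]
It preserves $\T$ and its measure. It also preserves $\Delta(I')$, $\Delta(J')$ and, by
Lemma~\ref{lem:series}, the factor $f_{L\sqcup I',L'\sqcup J'}$. The product of the $\rho_{ba}$
becomes a holomorphic function of $y$ on $|y|\le1$, equal to $1$ at $y=0$. Its mean value over
$|y|=1$ is therefore $1$, and
\[
\int_\T\Delta(U')\,\Psi
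=\sum_{I'\sqcup J'=U'}\int_\T f_{L\sqcup I',\,L'\sqcup J'}\ \Delta(I')\Delta(J').
\]
Finally, $Z_{L'}$ is a scalar multiple of $Z_L$, because all $k_i$ are equal. By \eqref{fIJ} and
Lemma~\ref{lem:series}, exchanging $I'$ and $J'$ changes the sign of $f_{L\sqcup I',L'\sqcup J'}$.
Hence the sum is zero.
\end{proof}

\begin{rem}\label{rem:ADE}
The same proof applies to an affine Dynkin diagram of type $D$ or $E$. Give each edge two opposite
arrows of weight $q$, and replace $\mathbf 1$ by the vector of Kac labels $\mathsf a_i$.
A balanced set of size $M$ then has $M\mathsf a_i$ elements of color $i$, and one assumes
$\prod_i\kappa_i^{\mathsf a_i}=1$. Lemma~\ref{lem:series} gives invariance of $f$ under
$Z_i\mapsto y^{\mathsf a_i}Z_i$, and Lemma~\ref{lem:per} holds because
$\prod_j\epsilon_{i,j}^{\mathsf a_j}=1$. Step~2 uses $k_i\le\min(M,N)\mathsf a_i$ and
$\sum_i\mathsf a_im_i=0$, and in Step~3 the vector $k$ is a multiple of $\mathsf a$.
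For $\pi=\varnothing$ one obtains the type $D$ identity of \cite{JK2}, and also its type $E$
analogue, which was left open in \cite{JK1}.
\end{rem}

\end{document}
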